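\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Switching two points of a solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Clark and R.~Fokkink proved that the structure group of a bihomogeneous
solenoid has an open abelian subgroup. We give a short proof of their theorem
by point-set topology. Instead of classifying self-homeomorphisms up to
homotopy, we compare a map that switches two points with a nearby map taken
from a fixed countable set. The argument applies to arbitrary continuous maps,
and to profinite principal bundles over Peano continua.

\medskip\noindent
\textbf{AMS Classification}\quad 54F15; 55R10

\noindent
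\textbf{Keywords}\quad Bihomogeneity, solenoid, principal bundle, Baire category
\end{abstract}

We say that a self-map $h$ of a space \emph{switches} the points $a$ and $b$ if
$h(a)=b$ and $h(b)=a$. A space in which any two points are switched by some
homeomorphism is called \emph{bihomogeneous}. Krystyna Kuperberg \cite{KK}
answered a question of Knaster by constructing a homogeneous continuum that
lacks this property. Other examples are due to Minc, Kawamura and Greg
Kuperberg; see \cite{CF} for the references.

Clark and Fokkink \cite{CF} found a general obstruction for the solenoids of
McCord \cite{McCord}: if a solenoid is bihomogeneous, then some open subgroup of
its structure group $\Gamma$ is abelian. Their proof, which is the only earlier
one we know, describes the path-components as cosets in $\Gamma$, deforms a
homeomorphism into a bundle morphism, and extracts from this a monomorphism
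defined on an open subgroup. Since the fundamental groups are finitely
generated, only countably many monomorphisms occur, and Baire's theorem
produces one that is locally conjugate to inversion. The same passage from maps
to algebra underlies the study of maps of solenoids in \cite{RT,BF,HL}.

We keep the idea of Clark and Fokkink to finish by a category argument, and we
shall show that the steps leading up to it can be left out. The pairs $(a,b)$ in
a fiber that can be switched satisfy one of countably many equations
\[
a^{-1}b=\varphi(b)\varphi(a)^{-1},
\]
simply because the solenoid is connected and its space of self-maps is
separable. The variables occur in opposite orders on the two sides. For this
reason such an equation can hold on a non-empty open set only if $\Gamma$ has an
open abelian subgroup, whatever the function $\varphi$ may be.

\section{Comparing points in nearby fibers}

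As in \cite{CF}, a \emph{solenoid} $M_\infty$ is the inverse limit of a sequence
$M_0\leftarrow M_1\leftarrow\cdots$ of closed connected manifolds in which all
compositions of bonding maps are regular coverings. It is compact, connected
and metrizable. Let $p\colon M_\infty\to M_0$ be the projection and let $d$ be a
metric on $M_0$.

The \emph{structure group} is $\Gamma=\varprojlim G_i$, where
$G_i\cong\pi_1(M_0)/\pi_1(M_i)$ is the finite group of deck-transformations of
$M_i\to M_0$. It is compact, metrizable and totally disconnected, and its open
subgroups form a neighborhood base at the identity $e$. It acts coordinatewise
on $M_\infty$, freely and transitively on each fiber of $p$. We fix a point
$m_\infty\in M_\infty$ and identify $g\in\Gamma$ with $gm_\infty$, so that
$\Gamma$ becomes one of the fibers.

We recall McCord's observation that $p$ is a principal bundle. A coordinate
ball $B\subset M_0$ lifts successively to $M_1,M_2,\dots$, and the lifts identify
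the preimage of $B$ in $M_i$ with $G_i\times B$. In the limit they identify
$p^{-1}(B)$ with $\Gamma\times B$, where $\Gamma$ acts by left multiplication on
the first factor.

\begin{definition}
A \emph{fiber coordinate} over $V\subset M_0$ is a continuous map
$t\colon p^{-1}(V)\to\Gamma$ such that $t(gx)=g\,t(x)$ for all $g\in\Gamma$ and
$x\in p^{-1}(V)$.
\end{definition}

The projection $\Gamma\times B\to\Gamma$ gives a fiber coordinate over any subset
of a coordinate ball. If $x$ and $y$ are in the same fiber, then
$t(x)t(y)^{-1}$ is the element that carries $y$ to $x$. This is the usual
translation function of a principal bundle \cite{Husemoller}. We extend it to
points in nearby fibers by matching up sheets, as one does for the overlays of
Fox \cite{Fox}.

\begin{lemma}\label{delta}
For some $\varepsilon>0$ there is a continuous map $\delta\colon N\to\Gamma$ on
the set
\[
N=\{(x,y)\in M_\infty\times M_\infty : d(p(x),p(y))\le\varepsilon\}
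\]
such that $\delta(gx,y)=g\,\delta(x,y)$ for all $g\in\Gamma$ and $(x,y)\in N$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that every subset of $M_0$ of diameter less than $2r$ lies in a
coordinate ball. Call a subset of $M_0$ \emph{small} if it is open, connected
and of diameter less than $r$. For a small set $V$, take a fiber coordinate $t$
over $V$ and put
\[
\delta_V(x,y)=t(x)t(y)^{-1}\qquad (x,y\in p^{-1}(V)).
\]
This does not depend on $t$. Indeed, if $t'$ is another choice, then the function
$t(x)^{-1}t'(x)$ on $p^{-1}(V)\cong\Gamma\times V$ is invariant under $\Gamma$
and constant on the connected set $\{e\}\times V$. So $t'(x)=t(x)c$ for a
constant $c$, which cancels.

If two small sets $V$ and $W$ meet, then their union lies in a coordinate ball
and one fiber coordinate serves for both. Hence $\delta_V$ and $\delta_W$ agree
where both are defined. Their domains are open, so the maps $\delta_V$ combine to
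a continuous map $\delta$, and $\delta(gx,y)=g\,\delta(x,y)$. The small sets cover
$M_0$, so the domain of $\delta$ contains $N$ if $\varepsilon$ is less than a
Lebesgue number of this cover.
\end{proof}

\section{An equation for the pairs that can be switched}

\begin{definition}
For a subset $D\subset\Gamma$ and a function $\varphi\colon D\to\Gamma$, let
\[
E(\varphi)=\{(a,b)\in D\times D : a^{-1}b=\varphi(b)\varphi(a)^{-1}\}.
\]
\end{definition}

We use the standard fact that the continuous self-maps of a compact metric space
form a separable space in the uniform metric \cite[Theorem 4.19]{Kechris}.

\begin{lemma}\label{countable}
There are functions $\varphi_1,\varphi_2,\dots$ from subsets of $\Gamma$ to
$\Gamma$ such that each $E(\varphi_n)$ is closed in $\Gamma\times\Gamma$, and
every pair $(a,b)\in\Gamma\times\Gamma$ that is switched by a continuous
self-map of $M_\infty$ lies in some $E(\varphi_n)$.
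\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be dense among the continuous self-maps of $M_\infty$. Define
\[
\varphi_n(a)=\delta(e,f_n(a))\qquad\text{on}\qquad
D_n=\{a\in\Gamma:(e,f_n(a))\in N\}.
\]
Since $D_n$ is closed and $\varphi_n$ is continuous, $E(\varphi_n)$ is closed.

Suppose that $h$ is continuous and switches $a,b\in\Gamma$. As $p$ is uniformly
continuous, there is an $n$ such that $(h(x),f_n(x))\in N$ for all
$x\in M_\infty$. Then $a,b\in D_n$, because $h(a)$ and $h(b)$ lie in the same
fiber as $e$. The continuous map
\[
x\mapsto\delta(h(x),f_n(x))
\]
is constant, since $M_\infty$ is connected and $\Gamma$ is totally disconnected.
Its value at $a$ is $\delta(b,f_n(a))=b\,\varphi_n(a)$, and its value at $b$ is
$\delta(a,f_n(b))=a\,\varphi_n(b)$. Equating the two gives
$(a,b)\in E(\varphi_n)$.
\end{proof}

\section{The open abelian subgroup}

\begin{lemma}\label{abelian}
If $E(\varphi)$ has non-empty interior in $\Gamma\times\Gamma$ for some function
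$\varphi$, then $\Gamma$ has an open abelian subgroup.
\end{lemma}

\begin{proof}
Choose $a,b\in\Gamma$ and an open subgroup $U$ with
$Ua\times Ub\subset E(\varphi)$. For $u\in U$ and $x\in Ua$ we have
\[
x^{-1}ux=(x^{-1}ub)(x^{-1}b)^{-1}
=\varphi(ub)\varphi(x)^{-1}\,\varphi(x)\varphi(b)^{-1}
=\varphi(ub)\varphi(b)^{-1},
\]
which does not depend on $x$. Comparing $x=va$ with $x=a$, we find that
$v^{-1}uv=u$ for all $u,v\in U$.
\end{proof}

\begin{theorem}[Clark and Fokkink, \cite{CF}]\label{main}
The structure group of a bihomogeneous solenoid has an open abelian subgroup.
\end{theorem}

\begin{proof}
Every pair can be switched, so the closed sets $E(\varphi_n)$ of
Lemma~\ref{countable} cover the compact metrizable space $\Gamma\times\Gamma$.
By Baire's theorem one of them has non-empty interior, and Lemma~\ref{abelian}
applies.
\end{proof}

The theorem can be restated in terms of $K_\infty=\bigcap_i\pi_1(M_i)$, as in
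\cite{CF}. The group $\pi_1(M_j)/K_\infty$ embeds in the kernel of
$\Gamma\to G_j$, and these kernels form a neighborhood base at $e$. So for a
bihomogeneous solenoid, $\pi_1(M_j)/K_\infty$ is abelian for all large $j$.

\section{An application to continuous maps}

The map $h$ in Lemma~\ref{countable} need not be injective or surjective.
Lemmas \ref{countable} and~\ref{abelian} therefore give a little more than
Theorem~\ref{main}.

\begin{corollary}\label{generic}
Suppose that $\Gamma$ has no open abelian subgroup. Then the pairs in
$\Gamma\times\Gamma$ that are switched by a continuous self-map of $M_\infty$
form a set of the first category.
\end{corollary}

For an explicit case, let $M_0$ be the closed orientable surface of genus two.
Its fundamental group maps onto the free group of rank two, and hence onto the
group of upper unitriangular $3\times3$ integer matrices, which is generated by
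the elementary matrices $P=I+e_{12}$ and $Q=I+e_{23}$. Reduction modulo $2^i$
defines regular coverings $M_i\to M_0$, and $\Gamma$ is the unitriangular group
over the $2$-adic integers. An open subgroup has finite index, so it contains
$P^n$ and $Q^n$ for some $n\geq1$. Their commutator is $I+n^2e_{13}\ne I$. The
resulting two-dimensional solenoid is homogeneous, as all solenoids are
\cite{McCord}, but a generic pair of points in a fiber is not switched by any
continuous map.

\section{Closing remarks}

The proofs use only that the base is a locally connected metrizable continuum
and that the bundle is locally trivial: in Lemma~\ref{delta}, any trivializing
open sets can replace the coordinate balls. So Theorem~\ref{main} and
Corollary~\ref{generic} hold for every metrizable continuum that is a locally
trivial principal bundle over a Peano continuum, with a profinite structure
group. The base need not be an ANR and the group need not be topologically
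finitely generated.

\medbreak
Local triviality cannot be omitted. The continuum $SU(2)^{\mathbb N}$ is
bihomogeneous, since in any topological group $x\mapsto ax^{-1}b$ switches $a$
and $b$. If $Q_8\subset SU(2)$ is the quaternion group, then $Q_8^{\mathbb N}$
acts freely on this continuum and the orbit space is a Peano continuum. But
$Q_8^{\mathbb N}$ has no open abelian subgroup.

\medbreak
The longer route of \cite{CF} also describes how homeomorphisms permute the
path-components, and Clark and Fokkink combine this with Nielsen's theorem to
obtain a converse of Theorem~\ref{main} in dimension two. Our argument does not
address that converse.

\end{document}
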